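\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}^d}
\newcommand{\Mc}{\overline{\mathcal{M}}^d}
\newcommand{\m}{\mathrm{m}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hB}{\widehat{B}}

\title{A Short Proof of the Local Convergence\\
of Regular Bipartite Planar Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tokka recently showed that, for each $d\geq3$, large uniform $d$-regular
bipartite planar maps converge locally to a one-ended infinite map. We give a
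short proof by direct counting. In a bipartite map, all the edges leaving a
ball start from vertices of the same color, so the probability of a ball can be
read from the classical formula for the number of constellations. No random
tree and no infinite bijection is needed. The proof also gives the limiting law
of the balls and shows that all faces of the limit are finite.
\end{abstract}

\section{Introduction}

Angel and Schramm~\cite{AS03} constructed the Uniform Infinite Planar
Triangulation by counting. A triangulation with a prescribed neighborhood of
the root is obtained by filling the holes of that neighborhood, and the fillings
are enumerated by formulas going back to Tutte. A second method, due to
Chassaing and Durhuus~\cite{CD06}, encodes maps by decorated trees, takes the
limit of the trees, and rebuilds a map from the infinite tree. It applies to many
models, see for instance~\cite{Ste18}.

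Maps which are both regular and bipartite seem at first ill-suited to counting,
because the number of fillings of a hole depends on the sequence of colors along
its boundary. Carrance~\cite{Car21} obtained the local limit of Eulerian
triangulations, the duals of $3$-regular bipartite maps, through a layer
decomposition. It produces boundaries with alternating colors, whose enumeration
was the subject of a separate paper with Bouttier~\cite{BC21}.

For general $d$, the local limit was established by Tokka~\cite{Tok26} with the
second method, and we know of no other proof. Starting from a known bijection
between finite maps and blossoming trees, Tokka proves that the trees converge
and identifies their limit as a multitype Bienaym\'e--Galton--Watson tree
conditioned to survive. A random walk along the spine shows that all stems of
this tree can be matched. The bijection is then extended to infinite trees and
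proved to be continuous.
\medskip

We show that all these steps can be avoided. In a bipartite map, the color of a
vertex is the parity of its distance to the root. Hence \emph{the holes of a
ball have monochromatic boundaries}, and no other sequence of colors has to be
considered. Collapsing the outside of a hole to a point gives a bipartite map in
which all vertices but one have degree $d$. Such maps were counted by
Bousquet-M\'elou and Schaeffer~\cite{BMS00} in 2000. Their formula is the only
result on maps that our proof imports, and it replaces the finite bijection
imported in~\cite{Tok26}. Stirling's formula and dominated convergence then give
the local limit.

Apart from this use of parity, the ideas are borrowed. The overall scheme,
including the estimate showing that only one hole is large and the use of
rerooting, is that of Angel and Schramm~\cite{AS03}. Our way of filling holes is
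dual to the one in Budd's peeling process~\cite{Bud16,Cur23}. The double
counting that bounds face degrees is adapted from the tightness argument of
Albenque, M\'enard and Schaeffer~\cite{AMS21}.
\smallskip

The theorem is stated in Section~\ref{sec:def}. In Section~\ref{sec:count} we
count the maps with a given ball, and in Section~\ref{sec:conv} we pass to the
limit. Section~\ref{sec:persp} comments on other degree distributions.

\section{Definitions and main result}\label{sec:def}

Throughout, $d\geq3$ is fixed and all constants may depend on it.

\subsection{Maps}

A \emph{planar map} is a finite connected multigraph drawn without crossings on
the oriented sphere, up to orientation-preserving homeomorphism. Its
\emph{faces} are open discs. A \emph{corner} is the sector between two
consecutive half-edges at a vertex, and the \emph{degree} of a vertex or face is
its number of corners. A map is \emph{rooted} by marking a corner, which defines
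the \emph{root vertex} and the \emph{root face}. A rooted map has no nontrivial
automorphism.

\paragraph*{Regular bipartite maps}
In a \emph{bipartite} map, vertices are black or white and each edge has one
endpoint of each color. A corner has the color of its vertex, so the colors of
corners alternate around each face. We write $\M_n$ for the set of bipartite
planar maps rooted at a black corner, with $n$ black vertices and with all
vertices of degree $d$. We put $\M=\bigcup_{n\geq1}\M_n$.

\subsection{Local convergence of random maps}

The \emph{height} of a vertex is its graph distance to the root vertex. In our
maps, black vertices have even height and white vertices have odd height. In
particular, the heights of two neighbors differ by exactly one. The \emph{ball}
$B_R(\m)$ is the rooted submap of $\m$ formed by the vertices of height at most
$R$ and all edges between them. Each of these edges has an endpoint of height
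less than $R$, so this is the ball used in~\cite{Tok26}. Let $\Mc$ be the
completion of $\M$ for the \emph{local distance}
\[
 \mathrm{d}_{\mathrm{loc}}(\m,\m')
 =\bigl(1+\sup\{R\geq0: B_R(\m)=B_R(\m')\}\bigr)^{-1}.
\]
There are finitely many balls of each radius, so $\Mc$ is compact. An event
determined by a ball of fixed radius is both open and closed.

An element of $\Mc\setminus\M$ is an \emph{infinite map}. It is the increasing
union of its balls, hence an infinite connected $d$-regular bipartite graph with
a cyclic order of the edges at each vertex. Its faces are traced by walking from
corner to corner, and may have infinite degree. It is \emph{one-ended} if
deleting any finite set of vertices leaves exactly one infinite component.

\begin{theorem}\label{thm:main}
Let $\bM_n$ be uniform in $\M_n$. As $n\to\infty$, $\bM_n$ converges in
distribution for the local topology to a random element $\bM_\infty$ of $\Mc$.
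Almost surely, $\bM_\infty$ is infinite and one-ended, and all its faces have
finite degree.
\end{theorem}

\begin{remark}
In~\cite{Tok26}, one-endedness means that exactly one component of the
complement of any finite submap contains infinitely many faces. This follows from
Theorem~\ref{thm:main}. Indeed, $\bM_\infty$ has infinitely many faces because
they are all finite. The complement of a finite submap has finitely many
components, of which one is infinite. That component contains all but finitely
many edges, and hence all but finitely many faces.
\end{remark}

\section{Counting maps with a prescribed ball}\label{sec:count}

We first count a family of maps with one exceptional vertex. We then show that
these maps are exactly what is needed to complete a ball.

\subsection{Enumeration of fillings}

For $k\geq1$, a \emph{$k$-filling} is a rooted bipartite planar map whose root
vertex is black of degree $dk$ and whose other vertices have degree $d$. Its
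\emph{size} is its number of black vertices other than the root vertex. Let
$F_k(j)$ be the number of $k$-fillings of size $j$. In particular,
\[
 |\M_n|=F_1(n-1).
\]

We quote the formula of~\cite{BMS00} in the form stated in the introduction of
Collet and Fusy~\cite{CF14}, who give a second proof. It is written there for
the dual maps, called constellations: their light and dark faces are our black
and white vertices, respectively.

\begin{proposition}[Bousquet-M\'elou and Schaeffer~\cite{BMS00}]\label{prop:BMS}
Let $k_1,\dots,k_r$ be positive integers with sum $w$. Consider the bipartite
planar maps whose white vertices have degree $d$ and whose black vertices are
numbered from $1$ to $r$, the $i$-th having degree $dk_i$ and one marked corner.
Their number is
\[
 \frac{((d-1)w-1)!}{((d-1)w-r+2)!}\;
 \prod_{i=1}^r\frac{(dk_i)!}{k_i!\,((d-1)k_i-1)!}.
\]
\end{proposition}

We only use the following consequence. Set
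\[
 \rho=\frac{(d-2)^{d-2}}{(d-1)^d},\qquad a_k(j)=\rho^jF_k(j),\qquad
 Z_k=\sum_{j\geq0}a_k(j).
\]

\begin{lemma}\label{lem:asymp}
For each $k\geq1$, the numbers $a_k(j)$ are positive, and there is $c_k>0$ such
that $a_k(j)\sim c_k\,j^{-5/2}$ as $j\to\infty$. In particular, $Z_k<\infty$.
\end{lemma}

\begin{proof}
In a $k$-filling of size $j$, there are $j!\,d^j$ ways to number the non-root
black vertices and mark a corner at each. Apply Proposition~\ref{prop:BMS} to
$(k,1,\dots,1)$ with $r=j+1$. Each entry $1$ contributes a factor $d(d-1)$, so
with $p=(d-1)k$ we get
\[
 F_k(j)=\frac{(dk)!}{k!\,(p-1)!}\;(d-1)^j\;
 \frac{((d-1)j+p-1)!}{j!\,((d-2)j+p+1)!}.
\]
As $j\to\infty$, the last fraction is equivalent to
$\frac{(d-1)^{p-1}}{(d-2)^{p+1}}\,j^{-2}\binom{(d-1)j}{j}$. Finally, Stirling's
formula gives
\[
 (d-1)^j\binom{(d-1)j}{j}\sim\sqrt{\frac{d-1}{2\pi(d-2)j}}\;\rho^{-j}.\qedhere
\]
\end{proof}

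\subsection{Decomposition along a ball}

Let $R\geq2$ be \emph{even} and let $\m\in\Mc$. Cut in two each edge joining
heights $R$ and $R+1$, and let $\hB_R(\m)$ be the piece containing the root. It
consists of $B_R(\m)$ with dangling half-edges, called \emph{stems}, in some of
its corners. It determines $B_R(\m)$ and is determined by $B_{R+1}(\m)$. Since
$R$ is even, \emph{every stem is attached to a black vertex}.

A \emph{hole} is a face of $B_R(\m)$ containing at least one stem. Since $\m$ is
connected, each vertex or edge outside $B_R(\m)$ lies in a hole. (If $\m$ is
infinite, one reads which hole in any large enough ball.) Suppose that $\m$ is
finite, and that a hole has $\ell$ stems and contains $j$ black and $j'$ white
vertices. Counting the edges in the hole by their black and by their white
endpoints gives $\ell+dj=dj'$. Thus $d$ divides $\ell$.

\begin{lemma}\label{lem:glue}
Let $\rb$ be a value taken by $\hB_R$ on $\M$. Let $f_1,\dots,f_h$ be its holes
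and $dk_1,\dots,dk_h$ their numbers of stems. The maps $\m\in\M$ with
$\hB_R(\m)=\rb$ are in bijection with the tuples $(\q_1,\dots,\q_h)$ in which
$\q_i$ is a $k_i$-filling. The size of $\q_i$ is the number of black vertices
of $\m$ inside $f_i$.
\end{lemma}

\begin{proof}
Distinguish one stem in each hole of $\rb$, once and for all. Draw the stems
very short, and let $D_i\subset f_i$ be a closed disc whose boundary runs along
the contour of $f_i$ through the tips of its stems.

Let $\m$ satisfy $\hB_R(\m)=\rb$. We may draw $\m$ so that its part in $f_i$,
stems excepted, lies in the interior of $D_i$. Collapse the complement of this
interior to a single black vertex, and root at the corner preceding the
distinguished stem. The result $\q_i$ is drawn on a sphere, and it is connected
because $\m$ is. It is bipartite because all stems come from black vertices.
Hence it is a $k_i$-filling, of the announced size.

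Conversely, take any tuple $(\q_1,\dots,\q_h)$. Removing a small neighborhood of
the root vertex of $\q_i$ leaves a disc. Exactly $dk_i$ edges reach its
boundary, all from white vertices, and the root corner distinguishes one of
them. Up to homeomorphism, there is exactly one orientation-preserving way to
paste this disc onto $D_i$ so that these edges continue the stems and the
distinguished ones match. Doing so for every $i$ gives a connected, planar,
$d$-regular, bipartite map $\m$. A path from the root vertex to a new vertex
must first leave $\rb$ through a stem, and stems are attached at distance $R$
from the root vertex in $\rb$. So the new vertices have height greater than $R$,
and $\hB_R(\m)=\rb$. The two constructions undo each other.
\end{proof}

\section{Local convergence of regular bipartite maps}\label{sec:conv}

We now compute the limiting law of the balls and show that only one hole can be
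large. Together with a bound on face degrees, this gives
Theorem~\ref{thm:main}.

\subsection{Convergence of the balls}

\begin{proposition}\label{prop:balls}
Let $R$, $\rb$ and $k_1,\dots,k_h$ be as in Lemma~\ref{lem:glue}, and let $v$ be
the number of black vertices of $\rb$. Then
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}\P\bigl(\hB_R(\bM_n)=\rb\bigr)
 =\rho^{\,v-1}\sum_{i=1}^h\frac{c_{k_i}}{c_1}\prod_{l\neq i}Z_{k_l}.
\end{equation}
Moreover, there is a constant $C_\rb$ such that, for all $n>v$ and $A\geq1$,
\begin{equation}\label{eq:two}
 \P\bigl(\hB_R(\bM_n)=\rb\text{, and two holes each contain}\geq A
 \text{ black vertices}\bigr)\leq C_\rb A^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $n>v$. If $h=0$, both probabilities vanish, so assume $h\geq1$. By
Lemma~\ref{lem:glue},
\[
 \P\bigl(\hB_R(\bM_n)=\rb\bigr)
 =\sum_{j_1+\dots+j_h=n-v}\frac{\prod_{l}F_{k_l}(j_l)}{F_1(n-1)}
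 =\rho^{\,v-1}\sum_{j_1+\dots+j_h=n-v}\frac{\prod_{l}a_{k_l}(j_l)}{a_1(n-1)}.
\]
Group the terms according to the first index $i$ at which $(j_1,\dots,j_h)$ is
maximal. In the $i$-th group, use $\mathbf{j}=(j_l)_{l\neq i}$ as the summation
variable, so that $j_i=n-v-\sum_{l\neq i}j_l$. The probability becomes
\begin{equation}\label{eq:split}
 \rho^{\,v-1}\sum_{i=1}^h\ \sum_{\mathbf{j}\in\mathbb{Z}_{\geq0}^{h-1}}
 r_{i,n}(\mathbf{j})\prod_{l\neq i}a_{k_l}(j_l),
\end{equation}
where $r_{i,n}(\mathbf{j})=a_{k_i}(j_i)/a_1(n-1)$ if $i$ is the first maximal
index, and $r_{i,n}(\mathbf{j})=0$ otherwise.

In the first case $j_i\geq(n-v)/h$. By Lemma~\ref{lem:asymp},
$r_{i,n}(\mathbf{j})$ is therefore bounded uniformly in $n$ and $\mathbf{j}$.
For fixed $\mathbf{j}$, it tends to $c_{k_i}/c_1$ as $n\to\infty$. The products
in~\eqref{eq:split} have the finite sum $\prod_{l\neq i}Z_{k_l}$, so dominated
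convergence gives~\eqref{eq:limit}.

The event in~\eqref{eq:two} only involves terms of~\eqref{eq:split} in which
some coordinate of $\mathbf{j}$ is at least $A$. The bound follows, since
$r_{i,n}$ is uniformly bounded and $\sum_{j\geq A}a_k(j)=O(A^{-3/2})$ for
each~$k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Having a single large hole does not by itself force one-endedness: the balls of
the line $\mathbb{Z}$ have only one hole. We must also exclude infinite faces.
This is the role of the next lemma, which is proved in
Section~\ref{sec:faces}.

\begin{lemma}\label{lem:faces}
For each even $R$, there is a constant $C_R$ such that, for all $n\geq2$ and
$L\geq1$,
\[
 \P\bigl(\text{some face of $\bM_n$ of degree $>L$ has a vertex of height}
 \leq R\bigr)\leq C_R/L.
\]
\end{lemma}

\paragraph*{Convergence}
The events $\{\hB_R=\rb\}$, for even $R\geq2$, are open and closed. Any two are
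nested or disjoint, and they generate the Borel $\sigma$-field of $\Mc$. Their
probabilities converge by~\eqref{eq:limit}, so all subsequential limits of the
laws of $\bM_n$ coincide. Since $\Mc$ is compact, $\bM_n$ converges in
distribution to some $\bM_\infty$.

\paragraph*{Properties of the limit}
The following statements hold almost surely.
\begin{enumerate}
\item[(a)] \emph{The map $\bM_\infty$ is infinite.} Each of the countably many
finite maps is an isolated point of $\Mc$, and belongs to $\M_n$ for only one
value of $n$.

\item[(b)] \emph{All faces of $\bM_\infty$ are finite.} The event in
Lemma~\ref{lem:faces} is determined by the ball of radius $R+L+1$, so the same
bound holds for $\bM_\infty$. Let $L\to\infty$, for each $R$.

\item[(c)] \emph{For each even $R\geq2$, at most one hole of
$\hB_R(\bM_\infty)$ contains infinitely many vertices.} The event
in~\eqref{eq:two} is open, since whenever it occurs it can be seen in a finite
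ball. By the portmanteau theorem, \eqref{eq:two} holds for $\bM_\infty$. Let
$A\to\infty$, for each $R$ and $\rb$. This suffices because, degrees being
bounded, a hole with infinitely many vertices has infinitely many black ones.
\end{enumerate}

\paragraph*{One-endedness}
Let $\m\in\Mc$ satisfy (a)--(c), and let $K$ be a finite set of vertices. By
(b), we can choose an even $R\geq2$ larger than the heights of all vertices of
all faces incident to $K$. These faces are then faces of $B_R(\m)$ without
stems, so no hole of $\hB_R(\m)$ is incident to $K$.

There are finitely many holes. By (a) and (c), one of them, say $f$, contains
all but finitely many vertices of $\m$. The contour of $f$ is a closed walk, and
each vertex inside $f$ is joined to it within $f$ by following a shortest path
toward the root vertex. So the contour and the inside of $f$ form a connected
subgraph, which avoids $K$ and misses only finitely many vertices. Hence
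deleting $K$ leaves exactly one infinite component.\qed

\subsection{Proof of Lemma~\ref{lem:faces}}\label{sec:faces}

We begin with the root face. For $\m\in\M_n$, let $\Delta(\m)$ be its degree,
and let $N(\m)$ be the number of its black corners which are not at the root
vertex. Half of the corners of a face are black, so $\Delta\leq2d+2N$.

Given $\m$ and a corner $c$ counted by $N(\m)$, draw an edge across the root
face from the root corner to $c$, and contract it. Two distinct black vertices
merge into one of degree $2d$, around which the $d$ half-edges of the old root
vertex are consecutive. Rooting at the corner preceding these half-edges gives a
$2$-filling of size $n-2$. We recover $(\m,c)$ by splitting the new root vertex
into its first $d$ and its last $d$ half-edges. The construction is therefore
injective, and
\[
 \E\bigl[\Delta(\bM_n)\bigr]\leq2d+2\,\frac{F_2(n-2)}{F_1(n-1)}.
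\]
By Lemma~\ref{lem:asymp}, this is at most a constant $C$ independent of $n$.

Now consider the pairs $(\m,c)$, where $\m\in\M_n$ and $c$ is a black corner at
height at most $R$. Each $\m$ belongs to at most $d^{R+2}$ pairs, and exchanging
$c$ with the root corner is an involution of the set of pairs. Consequently, the
expected number of such corners of $\bM_n$ lying in a face of degree greater
than $L$ is at most
\[
 d^{R+2}\,\P\bigl(\Delta(\bM_n)>L\bigr)\leq C\,d^{R+2}/L.
\]
Since $R$ is even, a face with a vertex of height at most $R$ has a black corner
at height at most $R$. The lemma follows.\qed

\section{Perspectives for other degree distributions}\label{sec:persp}

Tokka~\cite{Tok26} expects a local limit to exist also for bipartite maps with
bounded degrees and with weights depending on the color and degree of each
vertex. The parity observation behind Lemma~\ref{lem:glue} does not use
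regularity, so in that setting too only monochromatic boundaries occur. The main
missing input is an analogue of Lemma~\ref{lem:asymp} for weighted fillings,
taking periodicity into account. We do not address this here.

\end{document}
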